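# Penalization for stochastic equations with jumps and arbitrary maximal monotone operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the penalization (Yosida) method converges for stochastic differential equations with jumps governed by an arbitrary maximal monotone operator on a separable Hilbert space. This includes reflection in any closed convex set. We assume no interior point, no coercivity and no compatibility between the operator and the driving semimartingale. The limit need not be a semimartingale, and we characterize it by a variational inequality. The result extends a theorem of Łaukajtys and Słomiński on open convex subsets of $\mathbb R^d$. Counterexamples show that the three hypotheses added in infinite dimensions cannot be dropped.

## 1. Introduction

Let $A$ be a maximal monotone operator on a real separable Hilbert space $\mathbb H$. Write $C$ for the closure of its domain $D(A)$, and $\Pi$ for the projection on $C$. This paper concerns the equation
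$$X_t=\xi+H_t+\int_0^tf(X_{s-})\,dZ_s-K_t,\qquad dK_t\in A(X_t)\,dt. \tag{1.1}$$
Here $\xi\in C$, the process $H$ is adapted with $H_0=0$, and $Z$ is a semimartingale in a separable Hilbert space $\mathbb U$ with $Z_0=0$. The map $f:\mathbb H\to L(\mathbb U,\mathbb H)$ is continuous and
$$\|f(x)\|\le L(1+|x|). \tag{1.2}$$
Solutions are defined in Sections 3 and 4. We approximate them by solutions of
$$X^n_t=\xi^n+H^n_t+\int_0^tf(X^n_{s-})\,dZ^n_s-\int_0^tA_n(X^n_s)\,ds, \tag{1.3}$$
where $A_n=n(I-J_n)$ and $J_n=(I+A/n)^{-1}$. If $A$ is the normal cone operator of a closed convex set $C$, then $A_nx=n(x-\Pi x)$ and (1.1) is the SDE reflected in $C$.

For diffusions in convex domains of $\mathbb R^d$ the method goes back to Lions, Menaldi and Sznitman [19] and Menaldi [21]. Rates were obtained by Słomiński [24]. Łaukajtys and Słomiński [17, Theorem 4.3] treated open convex subsets of $\mathbb R^d$ with continuous $f$, arbitrary $H^n$, and semimartingales $Z^n$ satisfying condition (UT). They proved convergence of finite-dimensional distributions and convergence in the $S$-topology of Jakubowski [14]. Operators on $\mathbb R^d$ whose domain has an interior point were studied by Cépa [7] and, with jumps, by Maticiuc, Răşcanu and Słomiński [20]. Garrido, Pérez-Aros and Staudigl [9] recently removed the interior point from the well-posedness theory of Itô equations in $\mathbb R^d$.

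In infinite dimensions, the results we know of put further conditions on $A$. The closest is that of Răşcanu [23], who treats Wiener noise and Lipschitz coefficients. He assumes a dense Banach subspace $\mathbb B\subset\mathbb H$ such that
$$r\|\beta\|_{\mathbb B^*}\le\langle\alpha-a,\beta\rangle+c(1+|\alpha|^2),\qquad(\alpha,\beta)\in A. \tag{1.4}$$
Other structural conditions appear in [2, 8, 10]. Reflection in a ball, with non-monotone drifts that we do not cover, is studied in [6, 18].

We show that no condition on $A$ is needed. Our main result, Theorem 4.3, extends [17, Theorem 4.3] to every $A$ and every $\mathbb H$. Its only additional hypotheses are the following.

* The processes $H^n$ take values in an *admissible* subspace. One may always take $H^n=0$, and there is no restriction if $D(A)$ has an interior point.
* The coefficient $f$ is the sum of a map that is Lipschitz on bounded sets and a compact map.
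* The high coordinates of $Z^n$ are uniformly small as semimartingales. This is automatic if $Z^n=Z$.

All three are void in finite dimensions, and Example 4.6 shows that none can be omitted in general. In particular, $dX+A(X)\,dt\ni dZ$ has a unique solution for every maximal monotone $A$ and every $\mathbb H$-valued semimartingale $Z$, and the penalized solutions converge to it.

We follow Răşcanu in first solving the problem pathwise for inputs in a smaller space, and then extending by Itô's formula. The variation estimate is in the tradition of Tanaka [25], Cépa [7] and [17]. The new starting point is that an estimate like (1.4) always holds on finite-dimensional subspaces of the span of $D(A)$, while the orthogonal directions can be solved explicitly. Our notion of solution and the proof of uniqueness adapt the integral solutions of Bénilan [1]. The treatment of stochastic integrals near jumps uses an idea of Jakubowski [12].

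Section 2 deals with deterministic inputs. Section 3 solves the Skorokhod problem for semimartingale inputs. Section 4 contains the main theorem and the examples. Facts on tightness and weak convergence are gathered in the Appendix.

All paths are càdlàg, and filtrations satisfy the usual conditions. We write $\mathbb D(\mathbb X)$ for the $\mathbb X$-valued paths with the topology $J_1$, and $\mathbb D_0(\mathbb X)$ for those starting at $0$. Tuples of processes carry the joint $J_1$ topology, and $\Rightarrow$ is convergence in law. We put $\|x\|_q=\sup_{t\le q}|x_t|$, $\int_s^t=\int_{(s,t]}$ and
$$\mathcal E_nk(t)=n\int_0^te^{-n(t-s)}k_s\,ds .$$
Thus $\|\mathcal E_nk\|_q\le\|k\|_q$, and $\mathcal E_nk(t)\to k_{t-}$ for $t>0$.

Let $N_\eta(x,q)$ be the largest number of non-overlapping subintervals of $[0,q]$ over which $x$ has an increment of norm greater than $\eta$. Put $\sigma_0=0$ and $\sigma_{i+1}=\inf\{t>\sigma_i:|x_t-x_{\sigma_i}|>\eta\}$, and let $x^\eta=x_{\sigma_i}$ on $[\sigma_i,\sigma_{i+1})$. This step function is within $\eta$ of $x$ and has at most $N_{\eta/2}(x,q)$ jumps in $[0,q]$.

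A family of paths is *tame* if, for all $q$ and $\eta$, its values on $[0,q]$ lie in a compact set and $N_\eta(\cdot,q)$ is bounded on it. Compact subsets of $\mathbb D$ are tame. A family that can be uniformly approximated by tame families is tame.

## 2. Deterministic inputs

After a translation we may assume that $0\in D(A)$. Let $\mathbb L_0$ be the linear span of $D(A)$, let $\mathbb L$ be its closure, and let $P$ be the orthogonal projection on $\mathbb L$. For $y\in\mathbb D(\mathbb H)$, let $\Gamma_ny$ be the unique solution $x$ of
$$x=y-k,\qquad k_t=\int_0^tA_n(x_s)\,ds .$$

**Remark 2.1.** Parts (i) and (ii) are in Brezis [5, Chapters II and III].

(i) The set $C$ is convex, $J_n$ is nonexpansive, and $J_nx\to\Pi x$. The map $A_n$ is monotone and Lipschitz, and $(J_nx,A_nx)\in A$. If $(\alpha,\beta)\in A$, then $A_n(\alpha+\beta/n)=\beta$.

(ii) The operators $-A_n$ and $-A$ generate nonexpansive semigroups $T^n_t$ on $\mathbb H$ and $T_t$ on $C$. For $x\in C$, $T^n_tx\to T_tx$ locally uniformly in $t$. For $x\in D(A)$, the path $u_t=T_tx$ is Lipschitz and has a right-continuous right derivative $\dot u$, with $(u_t,-\dot u_t)\in A$ for all $t$.

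(iii) By maximality, $(\alpha,\beta+w)\in A$ whenever $(\alpha,\beta)\in A$ and $w\perp\mathbb L$. Hence $A\cap(\mathbb L\times\mathbb L)$ is maximal monotone in $\mathbb L$, and $A_n=A_nP+n(I-P)$. Consequently
$$P\Gamma_ny=\Gamma_nPy,\qquad (I-P)\Gamma_ny=(I-\mathcal E_n)(I-P)y. \tag{2.1}$$

A separable Banach space $\mathbb B$, continuously embedded in $\mathbb H$, is *admissible* if there is a point $a$ with the following property:

> for every $v\in\mathbb B$ there is $t>0$ such that $a+tPv\in\operatorname{conv}D(A)$.

The space $\{0\}$ is admissible, and so is $\mathbb H$ if $D(A)$ has an interior point. For the cone of nonnegative functions in $L^2(0,1)$, the continuous functions on $[0,1]$ form an admissible space. We put
$$|\beta|_*=\sup\{\langle Pv,\beta\rangle:\|v\|_{\mathbb B}\le1\}.$$

**Lemma 2.2.** *Let $\mathbb B$ be admissible.*

*(i) If $E$ is a finite-dimensional subspace of $\mathbb L_0+\mathbb L^\perp$, then $\mathbb B+E$, with the quotient norm, is admissible. In particular, $\mathbb H$ is admissible if $\dim\mathbb H<\infty$.*

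*(ii) There are $r,c>0$ such that, for all $(\alpha,\beta)$ in the graph of $A$ or of any $A_n$,*
$$r|\beta|_*\le\langle\alpha-a,\beta\rangle+c(1+|\alpha|). \tag{2.2}$$

*Proof.* (i) The space $PE$ lies in the span of some $z_1,\dots,z_m\in D(A)$. Let $a'$ be the barycentre of $0,z_1,\dots,z_m$. For $e\in E$ and small $t$, the point $a'+tPe$ lies in the convex hull of these points. By convexity, $(a+a')/2$ has the required property for $\mathbb B+E$.

(ii) We use the standard argument for local boundedness of monotone operators (cf. [4]). The function
$$\chi(z)=\sup_{(\alpha,\beta)\in A}\frac{\langle z-\alpha,\beta\rangle}{1+|\alpha|}$$
is convex and lower semicontinuous. If $(z,\zeta)\in A$, then $\langle z-\alpha,\beta\rangle\le\langle z-\alpha,\zeta\rangle$. So $\chi$ is finite on $D(A)$, and hence on its convex hull.

For $c>\max(\chi(a),0)$, the set of $v\in\mathbb B$ with $\chi(a+Pv)\le c$ and $\chi(a-Pv)\le c$ is closed, convex, symmetric and absorbing. By Baire's theorem it contains a ball $\{\|v\|_{\mathbb B}\le r\}$. This gives (2.2) for $A$. For $A_n$, apply it to $(J_nx,A_nx)$, and use $\langle J_nx-x,A_nx\rangle\le0$ and $|J_nx|\le|x|+\sup_m|J_m0|$. ∎

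From now on $\mathbb B$ is admissible and $\|h\|_{\mathbb B,q}=\sup_{t\le q}\|h_t\|_{\mathbb B}$. We write $\operatorname{Var}_q(k)$ for the variation of $k$ on $[0,q]$ in the seminorm $|\cdot|_*$.

If these variations are finite and $h\in\mathbb D(\mathbb B)$, the integral $\int_0^t\langle Ph,dk\rangle$ is defined by uniform approximation of $h$ by step functions. It is bounded by $\|h\|_{\mathbb B,t}\operatorname{Var}_t(k)$. The same approximation shows that
$$\int_0^t\langle Ph,dk^m\rangle\to\int_0^t\langle Ph,dk\rangle \tag{2.3}$$
if the variations of the $k^m$ are bounded and one of the following holds:

* $k^m\to k$ uniformly;
* the $k^m$ are continuous and start at $k_0$, $k^m_s\to k_{s-}$ for all $s>0$, and $k$ is continuous at $t$.

**Lemma 2.3.** *Let $\mathcal F\subset\mathbb D_0(\mathbb B)$ be tame and let $q,b>0$. There is a constant $c_1$ with the following property. Let $y=\xi+h$ and $y'=\xi'+h'$, where $\xi,\xi'\in C$ have norm at most $b$, and each of $h,h'\in\mathbb D_0(\mathbb B)$ is within $r/4$ of a member of $\mathcal F$ in $\|\cdot\|_{\mathbb B,q}$. Then, for all $n$,*
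$$\operatorname{Var}_q(y-\Gamma_ny)\le c_1,\qquad\|\Gamma_ny-\Gamma_ny'\|_q\le|\xi-\xi'|+c_1\|h-h'\|_{\mathbb B,q}^{1/2}. \tag{2.4}$$

*Proof.* By (2.1) we may assume that $\mathbb L=\mathbb H$. Put $x=\Gamma_ny$, $k=y-x$ and $u=x-h=\xi-k$. Then
$$|u_t-a|^2=|\xi-a|^2-2\int_0^t\langle x-a,dk\rangle+2\int_0^t\langle h,dk\rangle .$$
There is a step function $g$ with at most $N$ pieces on $[0,q]$ such that $\|h-g\|_{\mathbb B,q}\le r/2$. Both $N$ and $\|g\|_q$ are bounded in terms of $\mathcal F$. Write $h=(h-g)+g$ and use (2.2). For $t\le q$ we get
$$|u_t-a|^2+r\operatorname{Var}_t(k)\le|\xi-a|^2+2c\int_0^t(1+|x_s|)\,ds+4N\|g\|_q\|k\|_q. \tag{2.5}$$
The right side is at most linear in $\|k\|_q$, while the supremum of the left side grows quadratically. This bounds $\|k\|_q$, and then $\operatorname{Var}_q(k)$.

With the same notation for $y'$, monotonicity of $A_n$ gives
$$|u_t-u'_t|^2\le|\xi-\xi'|^2+2\int_0^t\langle h-h',dk-dk'\rangle .$$
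Together with the bound on the variations, this gives the second estimate. ∎

**Lemma 2.4.** *Uniformly for $t\le q$ and for $z$ in a compact subset of $\mathbb H$,*
$$T^n_tz-T_t\Pi z-e^{-nt}(z-\Pi z)\to0 .$$

*Proof.* The expression is Lipschitz in $z$, uniformly in $n$ and $t$, so we may fix $z$. The path $w^n_s=T^n_{s/n}z$ solves $\dot w^n=J_nw^n-w^n$. The path $w_s=\Pi z+e^{-s}(z-\Pi z)$ solves $\dot w=\Pi w-w$. By Remark 2.1(i) and Gronwall's lemma, $w^n\to w$ uniformly on each interval $[0,R]$.

The same holds with $\Pi z$ in place of $z$. Hence $T^n_tz-T^n_t\Pi z-e^{-nt}(z-\Pi z)\to0$ uniformly for $t\le R/n$. For $t\ge R/n$, nonexpansiveness bounds the norm of this expression by $2e^{-R}|z-\Pi z|+o(1)$. Let $R\to\infty$ and use Remark 2.1(ii). ∎

**Theorem 2.5.** *For $y=\xi+h$ with $\xi\in C$ and $h\in\mathbb D_0(\mathbb B)$, the paths $\Pi\Gamma_ny$ converge locally uniformly to a path $x=\Gamma y$. Moreover:*

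*(i) $x_t=\Pi(x_{t-}+\Delta y_t)$ for $t>0$, and Lemma 2.3 holds with $\Gamma$ in place of $\Gamma_n$.*

*(ii) Uniformly for $(\xi,h)$ in compact subsets of $C\times\mathbb D_0(\mathbb B)$,*
$$R_{n,q}(y):=\|\Pi\Gamma_ny-\Gamma y\|_q+\|\Gamma_ny-y+\mathcal E_n(y-\Gamma y)\|_q\to0 .$$

*(iii) Let $\xi^m\to\xi$, and let $\lambda_m$ be time changes such that $\lambda_m\to\mathrm{id}$ and $h^m\circ\lambda_m\to h$ in $\mathbb B$, locally uniformly. Then $\Gamma(\xi^m+h^m)\circ\lambda_m\to\Gamma y$ locally uniformly.*

*(iv) If $\xi$ ranges over a compact set, $h$ over a tame family and $n$ over $\mathbb N$, then the paths $\Gamma_n(\xi+h)$ form a tame family.*

*Proof.* First let $h$ be a step function with jump times $t_1<t_2<\cdots$. Put $t_0=0$, $z_0=\xi$ and
$$x_t=T_{t-t_i}\Pi z_i\quad\text{on }[t_i,t_{i+1}),\qquad z_{i+1}=x_{t_{i+1}-}+\Delta y_{t_{i+1}}. \tag{2.6}$$
Let $\xi$ and the values of $h$ range over compact sets, with $t_{i+1}-t_i\ge\delta>0$. The $z_i$ with $t_i\le q$ then range over a compact set. By Lemma 2.4 and induction on $i$,
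$$\Gamma_ny(t)=x_t+e^{-n(t-t_i)}(z_i-\Pi z_i)+o(1),\qquad t\in[t_i,t_{i+1})\cap[0,q],$$
uniformly over this class.

The paths $k=y-x$ are equicontinuous between jumps, and $\Delta k_{t_i}=z_i-\Pi z_i$. Hence also
$$k_t-\mathcal E_nk(t)=e^{-n(t-t_i)}(z_i-\Pi z_i)+o(1).$$
Since $\Pi(x_{t_i}+\theta\Delta k_{t_i})=x_{t_i}$ for $\theta\ge0$, we have
$$|\Pi(x_t+\theta\Delta k_{t_i})-x_t|\le\min(2|x_t-x_{t_i}|,\ \theta|\Delta k_{t_i}|).$$
Take $\theta=e^{-n(t-t_i)}$. We conclude that $\Gamma y=x$, and that $R_{n,q}\to0$ uniformly over this class.

For general $h$, approximation by step functions and (2.4) show that $\Pi\Gamma_ny$ is a Cauchy sequence. Its limit inherits the second estimate in (2.4), and therefore also the jump rule. Next,
$$|R_{n,q}(y)-R_{n,q}(y')|\le2\big(\|\Gamma_ny-\Gamma_ny'\|_q+\|\Gamma y-\Gamma y'\|_q+\|y-y'\|_q\big). \tag{2.7}$$
A compact subset of $\mathbb D_0(\mathbb B)$ is uniformly approximated on $[0,q]$ by classes of the kind just treated. This proves (ii).

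By (ii), $(y-\Gamma_ny)_t\to(y-\Gamma y)_{t-}$ for all $t>0$. The bound on the variation follows by lower semicontinuity, using Lemma 2.3 on $[0,q+1]$ with the inputs stopped at $q$. This completes (i).

For the inputs $\xi^m+h^\eta\circ\lambda_m^{-1}$, assertion (iii) can be read off (2.6). The general case follows from (i) as $\eta\to0$.

By Lemma 2.4, the orbits of all the semigroups $T^n$ started in a fixed compact set form a tame family. Induction on the number of jumps gives (iv) for step functions with a bounded number of jumps and values in a compact set. Estimate (2.4) extends it to tame families. ∎

## 3. Stochastic inputs

We use stochastic calculus in Hilbert spaces as in [22]. Each semimartingale $W$ starts at $0$ and comes with a decomposition $W=M+V$. Here $M$ is a locally square integrable martingale and $V$ has finite variation $|V|$. Linear operations and integration act on both parts, and brackets are scalar. Put
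$$\rho_t(W)=([M]_t+\langle M\rangle_t)^{1/2}+|V|_t .$$
This quantity is subadditive, and $[W]\le\rho(W)^2$. For predictable, locally bounded, operator-valued $\Phi$,
$$\rho_t\Big(\int\Phi\,dW\Big)\le\Big(\int_0^t\|\Phi\|^2\,d([M]+\langle M\rangle)\Big)^{1/2}+\int_0^t\|\Phi\|\,d|V|. \tag{3.1}$$
If $\pi_j$ are finite-rank orthogonal projections increasing to $I$, then $\rho_q(W-\pi_jW)\to0$ almost surely, by dominated convergence.

**Lemma 3.1.** *There is an absolute constant $c_0$ such that, if $D$ is adapted and*
$$|D_t|^2\le2\int_0^t\langle D_{s-},dW_s\rangle+[W]_t,\qquad t\ge0, \tag{3.2}$$
*then for all stopping times $\tau$ and all $q,\varepsilon,\delta>0$,*
$$\mathbf E\sup_{t<\tau}|D_t|^2\le c_0\mathbf E\rho_{\tau-}(W)^2,\qquad\mathbf P(\|D\|_q>\varepsilon)\le\mathbf P(\rho_q(W)\ge\delta)+c_0\delta^2/\varepsilon^2. \tag{3.3}$$
*Condition (3.2) holds for $D=W$, and for $D=\Gamma_nY-\Gamma_nY'$ when $Y,Y'$ are adapted and $Y-Y'=W$.*

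*Proof.* Let $N=\int\langle D_-,dM\rangle$ and $Q=[N]+\langle N\rangle$. The Métivier–Pellaumail inequality [22] states that $\mathbf E\sup_{t<\tau}N_t^2\le4\mathbf EQ_{\tau-}$ for every stopping time $\tau$. Stopping also when $Q$ exceeds $\lambda^2$ gives
$$\mathbf P\Big(\sup_{t<\tau}|N_t|>\lambda\Big)\le\mathbf P(Q_{\tau-}>\lambda^2)+4\lambda^{-2}\mathbf E(Q_{\tau-}\wedge\lambda^2).$$
Integrating in $\lambda$, we get $\mathbf E\sup_{t<\tau}|N_t|\le9\mathbf EQ_{\tau-}^{1/2}$. With $D^*=\sup_{t<\tau}|D_t|$, (3.2) now yields
$$\mathbf E(D^*)^2\le18\,\mathbf E\big(D^*\rho_{\tau-}(W)\big)+\mathbf E\rho_{\tau-}(W)^2 .$$
By decreasing $\tau$ we may assume that $D^*$ is bounded, and the first estimate follows. For the second, take $\tau=\inf\{t:\rho_t(W)\ge\delta\}$. The last assertion follows from Itô's formula and the monotonicity of $A_n$. ∎

Consider inputs
$$Y=\xi+H+W, \tag{3.4}$$
where $\xi\in C$ is $\mathcal F_0$-measurable, $H$ is adapted with paths in $\mathbb D_0(\mathbb B)$, and $W$ is any $\mathbb H$-valued semimartingale.

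**Definition 3.2.** Let $X$ be an adapted $C$-valued process and put $K=Y-X$. We say that $X$ *solves the Skorokhod problem for $Y$* if, almost surely:

(a) $X_0=\xi$, and $X_t=\Pi(X_{t-}+\Delta Y_t)$ for $t>0$;

(b) $\operatorname{Var}_q(K)<\infty$ for all $q$;

(c) for all $(\alpha,\beta)\in A$ and $s\le t$,
$$\Lambda_t-\Lambda_s\ge2\langle\alpha,K_t-K_s\rangle+2\int_s^t\langle X_v-\alpha,\beta\rangle\,dv ,$$
where $U=X-PH$ and
$$\Lambda_t=2\int_0^t\langle U_-,dW\rangle+[PW]_t+2\int_0^t\langle PH,dK\rangle-|U_t|^2 .$$

If $H=0$, one can take $\mathbb B=\{0\}$, and (b) is void.

This definition extends the classical one. If $K$ has finite variation in $\mathbb H$, Itô's formula gives
$$\Lambda_t=-|\xi|^2+2\int_0^t\langle X,dK\rangle+\sum_{s\le t}|P\Delta K_s|^2. \tag{3.5}$$
Given (a), condition (c) then says that $\langle X-\alpha,dK-\beta\,dt\rangle$ is a nonnegative measure. So for $\mathbb B=\mathbb H=\mathbb R^d$ and a domain with an interior point, we recover the definitions of [17] (up to the sign of $K$) and of [20] (with the projection $\Pi$).

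Fix an orthonormal basis of $\mathbb H$ contained in $\mathbb L_0\cup\mathbb L^\perp$. Let $P_j$ be the projection on the span of its first $j$ vectors, and put $Y^j=\xi+H+P_jW$. By Lemma 2.2(i), Theorem 2.5 applies to the paths of $Y^j$, with the space $\mathbb B_j=\mathbb B+P_j\mathbb H$.

**Theorem 3.3.** *For every input (3.4), the Skorokhod problem has a unique solution $X=\Gamma Y$. For every $q$, in probability,*
$$R_{n,q}(Y)\to0,\qquad\|\Gamma Y^j-\Gamma Y\|_q\to0 .$$
*If $Y'=\xi+H+W'$, then (3.3) holds for $D=\Gamma Y-\Gamma Y'$ and the semimartingale $W-W'$.*

In particular, $\Gamma Y$ is the limit of $\Pi\Gamma_nY$. It therefore depends neither on the decomposition (3.4) nor on the filtration.

*Proof. Step 1: convergence.* By Lemma 3.1, $\|\Gamma_nY-\Gamma_nY^j\|_q\to0$ in probability as $j\to\infty$, uniformly in $n$. For fixed $j$, $\Pi\Gamma_nY^j\to\Gamma Y^j$. Hence $\Pi\Gamma_nY$ converges locally uniformly in probability to an adapted process $\Gamma Y$.

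The estimates (3.3) pass to the limit, so $\Gamma Y^j\to\Gamma Y$. Now (2.7) gives $R_{n,q}(Y)\to0$. Property (a) passes from $\Gamma Y^j$ to $\Gamma Y$.

Both $\Gamma Y$ and Definition 3.2 involve $Y$ only through $PY$. So in the rest of the proof we assume that $\mathbb L=\mathbb H$.

*Step 2: existence.* Put $X=\Gamma Y$, $X^n=\Gamma_nY$, $K^n=Y-X^n$ and $U^n=X^n-H$. Along a subsequence, almost surely, $K^n-\mathcal E_nK\to0$ locally uniformly. Thus $K^n_s\to K_{s-}$ and $U^n_{s-}\to U_{s-}$ for *every* $s>0$, boundedly on compact intervals. By (3.1) and Lemma 3.1, along a further subsequence,
$$\int\langle U^n_-,dW\rangle\to\int\langle U_-,dW\rangle$$
locally uniformly, almost surely.

By Itô's formula, (2.5) holds with $U^n,K^n,X^n$ in place of $u,k,x$, once $2\int_0^t\langle U^n_--a,dW\rangle+[W]_t$ is added on the right. Here we take $g=H^{r/2}$. Therefore $\operatorname{Var}_q(K^n)$ is almost surely bounded along the subsequence. This gives (b).

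Define $\Lambda^n$ from $X^n$ as in Definition 3.2. Let $(\alpha,\beta)\in A$ and $\alpha_n=\alpha+\beta/n$. By (3.5) and Remark 2.1(i),
$$\Lambda^n_t-\Lambda^n_s\ge2\langle\alpha_n,K^n_t-K^n_s\rangle+2\int_s^t\langle X^n_v-\alpha_n,\beta\rangle\,dv .$$
By (2.3) we may pass to the limit when $K$ is continuous at $s$ and $t$. Right-continuity then gives (c) for all $s\le t$.

*Step 3: moving finitely many coordinates of $W$ into $H$.* Let $X$ be any solution. Condition (c) with $\alpha=0$ shows that $\Lambda$ has finite variation. With general $\alpha\in D(A)$, it then shows that $\langle\alpha,K\rangle$ has finite variation. Hence so does $P_jK$.

Put $U'=U-P_jW$, so that $P_jU'=P_j(\xi-K)$. Integration by parts gives
$$|U_t|^2=|U'_t|^2+2\int_0^t\langle U_-,dP_jW\rangle+[P_jW]_t-2\int_0^t\langle P_jW,dK\rangle .$$
So $\Lambda$ does not change when $(\mathbb B,H,W)$ is replaced by $(\mathbb B_j,\,H+P_jW,\,W-P_jW)$, and $X$ is a solution for the new data. In the next step, $\mathbb B,H,W,U$ refer to the new data. In particular, $Y^j=\xi+H$.

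*Step 4: uniqueness.* Let $h=H^\eta$, with stopping times $\sigma_i$. Put
$$\hat X=\Gamma(\xi+h),\qquad\hat K=\xi+h-\hat X,\qquad D=W-K+\hat K=U-\hat X+h .$$
We claim that
$$|D_t|^2\le2\int_0^t\langle D_-,dW\rangle+[W]_t+2\int_0^t\langle H-h,dK-d\hat K\rangle. \tag{3.6}$$

Fix $\sigma=\sigma_i$ and let $u_t=T_{t-\sigma}J_m\hat X_\sigma$ for $t\ge\sigma$. This process is adapted and has Lipschitz paths. On each interval of a partition of $[\sigma,t]$, apply (c) with $(\alpha,\beta)$ equal to the value of $(u,-\dot u)$ at the right endpoint. Sum by parts and let the mesh tend to $0$. Since $\dot u$ is bounded and right-continuous,
$$\Lambda_t-\Lambda_\sigma\ge2\langle u,K\rangle\Big|_\sigma^t-2\int_\sigma^t\langle K+X-u,\dot u\rangle\,dv .$$
Insert $K+X=\xi+H+W$ and the definition of $\Lambda$, and integrate $\int\langle W,du\rangle$ by parts. The result is
$$|U-u|^2\Big|_\sigma^t\le2\int_\sigma^t\langle U_--u,dW\rangle+[W]\Big|_\sigma^t+2\int_\sigma^t\langle H,dK+du\rangle .$$

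Let $m\to\infty$. By (2.6), $u\to\hat X$ uniformly on $[\sigma_i,\sigma_{i+1})$. The variations of $u$ stay bounded, because (2.2) gives
$$r|\dot u|_*\le-\langle u-a,\dot u\rangle+c(1+|u|).$$
So, by (2.3), the last inequality holds with $\hat X$ in place of $u$ for $t\in[\sigma_i,\sigma_{i+1})$. On this interval $h$ is constant and $d\hat X=-d\hat K$. Add the identity
$$2\langle h,U-\hat X\rangle\Big|_\sigma^t=2\int_\sigma^t\langle h,dW-dK+d\hat K\rangle .$$
We find that the increment of the left side of (3.6) over $(\sigma_i,t]$ is at most that of the right side.

At time $\sigma_{i+1}$ we have
$$\Delta|D|^2\le2\langle D_-,\Delta W\rangle+|\Delta W|^2-2\langle D,\Delta K-\Delta\hat K\rangle .$$
Here $D=X-\hat X-(H-h)$, and $\langle X-\hat X,\Delta K-\Delta\hat K\rangle\ge0$ by the jump rule for $X$ and $\hat X$. This proves (3.6).

Now let $\eta\to0$. By Theorem 2.5(i), $\hat X\to\Gamma Y^j$ locally uniformly and the variations of $\hat K$ stay bounded. So the last term of (3.6) tends to $0$. In the original notation, $X-\Gamma Y^j$ satisfies (3.2) with the semimartingale $W-P_jW$. By Lemma 3.1, $\Gamma Y^j\to X$. Hence $X=\Gamma Y$. ∎

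We turn to sequences of inputs, each on its own filtered space. A sequence $\{W^n\}$ of semimartingales in a separable Hilbert space satisfies **(UT\*)** if, for suitable decompositions and all $q,\varepsilon>0$,
$$\{\rho_q(W^n)\}\text{ is bounded in probability},\qquad\lim_{j\to\infty}\sup_n\mathbf P\big(\rho_q(W^n-\pi_jW^n)>\varepsilon\big)=0. \tag{3.7}$$
The choice of the projections $\pi_j$ is immaterial, because $\|(I-\pi'_i)\pi_j\|\to0$ as $i\to\infty$ for any other choice $\pi_i'$. A constant sequence satisfies (UT\*). In finite dimensions the second condition is void, and the first is equivalent to (UT); see [11, Section VI.6].

We call a sequence of processes *$S$-tight* if, for each $\varepsilon>0$, there is a tame family that contains the paths of each process with probability at least $1-\varepsilon$. In $\mathbb R^d$ this is tightness in the $S$-topology (see the Appendix).

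**Corollary 3.4.** *Let $Y^n=\xi^n+H^n+W^n$ be inputs as in (3.4). Suppose that $\{\xi^n\}$ is tight, $\{H^n\}$ is tight in $\mathbb D(\mathbb B)$, and $\{W^n\}$ satisfies (UT\*).*

*(i) The sequence $\{\Gamma_nY^n\}$ is $S$-tight.*

*(ii) Suppose that $(\xi^n,H^n,W^n,Z^n)\Rightarrow(\xi,H,W,Z)$ for some adapted processes $Z^n$, and put $Y=\xi+H+W$. Then $R_{n,q}(Y^n)\to0$ in probability, and*
$$(\Gamma Y^n,\xi^n,H^n,W^n,Z^n)\Rightarrow(\Gamma Y,\xi,H,W,Z).$$

*Proof.* By (3.3) and (3.7), replacing $W^n$ by $P_jW^n$ changes $Y^n$, $\Gamma_nY^n$ and $\Gamma Y^n$ by amounts that tend to $0$ locally uniformly in probability as $j\to\infty$, uniformly in $n$.

For fixed $j$, the sequence $\{H^n+P_jW^n\}$ is $S$-tight in $\mathbb B_j$. So (i) follows from Theorem 2.5(iv) and Remark A.1.

In (ii), $W$ is a semimartingale by Theorem A.2, so $\Gamma Y^j\to\Gamma Y$. For fixed $j$, both assertions follow from Theorem 2.5(ii) and (iii). We conclude by (2.7) and the approximation theorem for weak convergence [3, Theorem 3.2]. ∎

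## 4. Penalization for stochastic differential equations

An adapted process $X$ is a *solution* of (1.1) if it solves the Skorokhod problem for $\xi+H+\int f(X_-)\,dZ$. A *weak solution* is a solution on some filtered space, for data with the same law as $(\xi,H,Z)$. We assume:

**(F)** The map $f$ is continuous and satisfies (1.2). Moreover $f=f_1+f_2$, where $f_1$ is Lipschitz on bounded sets and $f_2$ maps bounded sets into norm-compact sets.

If $\dim\mathbb H<\infty$, every continuous $f$ satisfying (1.2) satisfies (F), with $f_1=0$.

For $Z=M+V$, put $G=[M]+\langle M\rangle+|V|$. Given a stopping time $\sigma$ and an adapted process $B$, put
$$\tau_u=\sigma\wedge\inf\{t:G_t\ge u\},\qquad\phi_B(u)=\mathbf E\sup_{t<\tau_u}|B_t|^2 .$$

**Lemma 4.1.** *Let $Y,Y'$ be inputs with $Y-Y'=\int\Phi\,dZ$, where $\|\Phi_s\|\le|B_{s-}|+\theta_s$ for $s<\sigma$. Let $D$ be $\Gamma_nY-\Gamma_nY'$ or $\Gamma Y-\Gamma Y'$. Then*
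$$\phi_D(u)\le4c_0(1+u)\Big(\int_0^u\phi_B(v)\,dv+\mathbf E\int_{(0,\tau_u)}\theta^2\,dG\Big).$$

*Proof.* We have $G_{\tau_u-}\le u$. By (3.1), (3.3) and the Schwarz inequality,
$$\phi_D(u)\le2c_0(1+u)\,\mathbf E\int_{(0,\tau_u)}\|\Phi\|^2\,dG .$$
A change of variable gives
$$\int_{(0,\tau_u)}|B_{s-}|^2\,dG_s=\int_0^{G_{\tau_u-}}|B_{\tau_v-}|^2\,dv\le\int_0^u\sup_{t<\tau_v}|B_t|^2\,dv .\qquad∎$$

Operator-valued processes below take values in a fixed separable subspace of $L(\mathbb U,\mathbb H)$.

**Lemma 4.2.** *Let $\{Z^n\}$ satisfy (UT\*), let $\Phi^n$ be adapted, and put $I^n=\int\Phi^n_-\,dZ^n$.*

*(i) Suppose that for all $q,\varepsilon$ there is a compact set that contains $\{\Phi^n_t:t\le q\}$ with probability at least $1-\varepsilon$, for every $n$. Then $\{I^n\}$ satisfies (UT\*).*

*(ii) If $\{\Phi^n\}$ is $S$-tight and $\{(\Theta^n,Z^n)\}$ is $J_1$-tight, then $\{(\Theta^n,Z^n,I^n)\}$ is $J_1$-tight.*

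*Proof.* (i) The first condition in (3.7) follows from (3.1). For the second, write
$$(I-P_i)I^n=\int(I-P_i)\Phi^n_-\pi_j\,dZ^n+\int(I-P_i)\Phi^n_-\,d(Z^n-\pi_jZ^n).$$
The last term has small $\rho_q$ when $j$ is large. For fixed $j$, $\|(I-P_i)\Phi\pi_j\|\to0$ as $i\to\infty$, uniformly for $\Phi$ in a compact set.

(ii) By (3.1) and Lemma 3.1, we may replace $\Phi^n$ by $(\Phi^n)^\eta$. With probability close to one, $I^n$ is then a sum, on $[0,q]$, of a bounded number of terms
$$\Phi^n_{\sigma_i}(Z^n_{t\wedge\sigma_{i+1}}-Z^n_{t\wedge\sigma_i}).$$
Its values lie in a fixed compact set. Its oscillation on any interval is at most a constant times that of $Z^n$. The usual tightness criterion applies. ∎

We come to the main result.

**Theorem 4.3.** *Let $A$ be any maximal monotone operator on $\mathbb H$, let $\mathbb B$ be admissible, and let $f$ satisfy (F). Let $X^n$ solve (1.3), where $\{Z^n\}$ satisfies (UT\*) and*
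$$(\xi^n,H^n,Z^n)\Rightarrow(\xi,H,Z)\quad\text{in }C\times\mathbb D_0(\mathbb B\times\mathbb U).$$
*Let $g:\mathbb H\to L(\mathbb U,\mathbb H)$ be continuous.*

*(i) The sequence $\{X^n\}$ is $S$-tight, and*
$$\Big(\Pi X^n,\ H^n,\ Z^n,\ \int g(X^n_-)\,dZ^n\Big) \tag{4.1}$$
*is $J_1$-tight. Each limit point of (4.1) has the form $(X,H,Z,\int g(X_-)\,dZ)$, where $X$ is a weak solution of (1.1).*

*(ii) If $\mathbf P(\Delta H_t=0,\ \Delta Z_t=0)=1$, then $X^n_t-\Pi X^n_t\to0$ in probability. Hence, along any subsequence for which (4.1) converges, $(X^n_{t_1},\dots,X^n_{t_m})$ converges jointly with it to $(X_{t_1},\dots,X_{t_m})$, for any such times $t_1,\dots,t_m$.*

*(iii) If $(X,H,Z)$ has the same law for all weak solutions, the whole sequence converges. If $\dim\mathbb H<\infty$ and the law of $X$ is unique, then $X^n$ converges weakly to $X$ in the $S$-topology.*

The setting of [17, Theorem 4.3] is $\mathbb H=\mathbb U=\mathbb B=\mathbb R^d$, with $A$ the normal cone operator of the closure of an open convex set.

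*Proof.* Put $W^n=\int f(X^n_-)\,dZ^n$ and $Y^n=\xi^n+H^n+W^n$, so that $X^n=\Gamma_nY^n$. The processes $X^{n,0}=\Gamma_n(\xi^n+H^n)$ are $S$-tight by Corollary 3.4(i). The variables $G^n_q$ associated with $Z^n$ are bounded in probability.

*Step 1: boundedness.* Let $D=X^n-X^{n,0}$, and let $\sigma$ be the first time at which $|X^{n,0}|\ge b$ or $|D|\ge l$. Apply Lemma 4.1 with $B=LD$ and $\theta=L(1+b)$. Gronwall's lemma bounds $\phi_D(u)$ by a constant independent of $n$ and $l$. Let $l\to\infty$, and then take $b$ and $u$ large. We see that $\{\|X^n\|_q\}$ is bounded in probability.

*Step 2: $S$-tightness.* Let $\tilde f_1$ be $f_1$ composed with the projection on the closed ball of radius $R$. It is bounded and Lipschitz. Define
$$X^{n,k+1}=\Gamma_n\Big(\xi^n+H^n+\int\big(\tilde f_1(X^{n,k}_-)+f_2(X^n_-)\big)\,dZ^n\Big).$$
Suppose that $\{X^{n,k}\}_n$ is $S$-tight. By Step 1 and (F), the integrands satisfy the hypothesis of Lemma 4.2(i). Then $\{X^{n,k+1}\}_n$ is $S$-tight by Corollary 3.4(i). So this holds for every $k$.

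Let $\sigma=\inf\{t:|X^n_t|\ge R\}$ and $D^k=X^n-X^{n,k}$. Lemma 4.1 gives a constant $c=c(u,R)$, independent of $n$, such that
$$\phi_{D^1}(u)\le c,\qquad\phi_{D^{k+1}}(v)\le c\int_0^v\phi_{D^k}(w)\,dw\quad(v\le u).$$
Hence $\phi_{D^{k+1}}(u)\le c(cu)^k/k!$. Choose first $R$ and $u$ large, and then $k$. This makes $\sup_n\mathbf P(\|D^k\|_q>\varepsilon)$ as small as we wish. So $\{X^n\}$ is $S$-tight.

*Step 3: passage to a subsequence.* By Lemma 4.2, $\{W^n\}$ satisfies (UT\*) and $\{(\xi^n,H^n,W^n,Z^n)\}$ is tight. Given any subsequence, pass to a further one along which this tuple converges to $(\xi,H,W,Z)$. Put $\bar X^n=\Gamma Y^n$ and $\bar K^n=Y^n-\bar X^n$. By Corollary 3.4(ii),
$$(\bar X^n,H^n,W^n,Z^n)\Rightarrow(X,H,W,Z),\qquad X=\Gamma(\xi+H+W).$$
Moreover $R_{n,q}(Y^n)\to0$ in probability. For $t\le q$ we have
$$|\Pi X^n_t-\bar X^n_t|\le R_{n,q}(Y^n),\qquad|X^n_t-\bar X^n_t|\le|\bar K^n_t-\mathcal E_n\bar K^n(t)|+R_{n,q}(Y^n). \tag{4.2}$$

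*Step 4: the integrals.* We show that, for every continuous $g$,
$$\Big\|\int\big(g(X^n_-)-g(\bar X^n_-)\big)\,dZ^n\Big\|_q\to0\quad\text{in probability}. \tag{4.3}$$
The processes $\Psi^n=g(X^n)-g(\bar X^n)$ are $S$-tight. Let $\tilde\Psi^n$ equal $(\Psi^n)^\eta$ where the latter has norm greater than $2\eta$, and $0$ elsewhere. This is an adapted step process within $3\eta$ of $\Psi^n$. By (3.1) and Lemma 3.1, it suffices to show that $\|\int\tilde\Psi^n_-\,dZ^n\|_q\to0$ in probability for each fixed $\eta$.

We discard events of arbitrarily small probability. We may then assume that, on $[0,q]$, the process $\tilde\Psi^n$ has at most $N$ steps and is bounded by $b$, and that $X^n$ and $\bar X^n$ stay in a fixed compact set. Since $g$ is uniformly continuous on that set, there is $\kappa>0$ such that
$$\tilde\Psi^n_t\ne0\quad\text{implies}\quad|X^n_t-\bar X^n_t|>\kappa .$$

Let $\varepsilon<\kappa/2$. By tightness, for some $\delta>0$ we may also assume that $[0,q]$ is covered by consecutive intervals $[t_l,t_{l+1})$, of length at least $\delta$, on which $(\bar K^n,Z^n)$ oscillates by at most $\varepsilon$. For $t\le q$ in $[t_l+\delta/2,t_{l+1})$, (4.2) gives
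$$|X^n_t-\bar X^n_t|\le\varepsilon+2e^{-n\delta/2}\|\bar K^n\|_q+R_{n,q}(Y^n).$$
With probability tending to one, the right side is less than $\kappa$.

In that case, each nonzero step of $\tilde\Psi^n$ in $[0,q]$ lies in a single interval $[t_l,t_l+\delta/2)$. Its closure lies in $[t_l,t_{l+1})$, so it contributes at most $b\varepsilon$ to the integral. Thus $\|\int\tilde\Psi^n_-\,dZ^n\|_q\le Nb\varepsilon$, which proves (4.3).

*Step 5: conclusion.* Apply Theorem A.2 with $\Theta^n=(\bar X^n,H^n,W^n)$, and use (4.3) for both $f$ and $g$. We find that $Z$ is a semimartingale and $W=\int f(X_-)\,dZ$. By (4.2), the tuple (4.1) converges to $(X,H,Z,\int g(X_-)\,dZ)$. This proves (i).

At a time $t$ as in (ii), the limit $K$ of $\bar K^n$ is almost surely continuous, by the jump rule. If $k^n\to k$ in $J_1$, $k_0=0$ and $k$ is continuous at $t$, then $k^n_t-\mathcal E_nk^n(t)\to0$. So (ii) follows from (4.2). Part (iii) follows from (i), (ii) and Remark A.1. ∎

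For Lipschitz coefficients we obtain strong solutions, together with the shape of the error after a jump.

**Corollary 4.4.** *Let $f$ be Lipschitz on bounded sets and satisfy (1.2). Let $\xi$ and $H$ be as in (3.4), and let $Z$ be any $\mathbb U$-valued semimartingale. Then (1.1) has a unique solution $X$, and the law of $(X,H,Z)$ is determined by that of $(\xi,H,Z)$. The solutions $X^n$ of (1.3) with the same data satisfy*
$$\|\Pi X^n-X\|_q+\|X^n-X-(K-\mathcal E_nK)\|_q\to0\quad\text{in probability}.$$
*If $H$ and $Z$ are continuous, then $\|X^n-X\|_q\to0$ in probability.*

*Proof.* Uniqueness follows from Lemma 4.1 and Gronwall's lemma, after stopping. For bounded Lipschitz $f$, Lemma 4.1 shows as in Step 2 that the iterates
$$X^{(k+1)}=\Gamma\Big(\xi+H+\int f(X^{(k)}_-)\,dZ\Big),\qquad X^{(0)}=\Gamma(\xi+H),$$
converge to a solution. For general $f$, compose it with the projections on large balls. The resulting solutions agree up to their exit times, and the bound of Step 1 excludes explosion. The same argument solves (1.3).

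Each iterate is obtained from the data through limits in probability of Riemann sums and of the maps $\Pi\Gamma_n$. This gives the assertion on laws.

Let $Y=X+K$ and $\tilde X^n=\Gamma_nY$. By Theorem 3.3, it is enough to show that $D=X^n-\tilde X^n$ tends to $0$. Let $\sigma$ be the minimum of $q+1$ and the first time at which one of $|X|$, $|X^n|$, $|\tilde X^n|$ reaches $R$. Let $L_R$ be the Lipschitz constant of $f$ on the ball of radius $R$. Apply Lemma 4.1 with
$$B=L_RD,\qquad\theta_s=L_R|\tilde X^n_{s-}-X_{s-}| .$$
Every subsequence has a further one along which, almost surely, $\theta_s\to0$ for all $s$, as in Step 2 of the proof of Theorem 3.3. Dominated convergence and Gronwall's lemma give $\phi_D(u)\to0$. Finally let $R,u\to\infty$. ∎

The same proof covers a Lipschitz drift together with cylindrical Wiener noise whose coefficient is Lipschitz in the Hilbert–Schmidt norm. In that case Lemma 4.1 holds with that norm and $G_t=3t$.

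The first example below shows that Definition 3.2 cannot be replaced by the classical one.

**Example 4.5.** Consider reflection in $C=\{x\in\ell^2:|x_j|\le8^{-j}\text{ for all }j\}$, starting from $0$. Let the coordinates of $Y$ be $2^{-j}B^j$, where the $B^j$ are independent Brownian motions. The penalized equations decouple, so each coordinate $X^j$ is a reflected Brownian motion in an interval. Itô's formula for $(X^j)^2$ shows that the variation of $K^j$ on $[s,t]$ equals $2^{j-1}(t-s)+O(2^{-j})$ in $L^2$. Thus $K$ has infinite variation in $\ell^2$ on every interval.

**Example 4.6.** Theorem 4.3 fails if any of the three additional hypotheses is dropped. In each case $\xi^n=0$.

(a) *Admissibility.* Consider reflection in the nonnegative cone of $\ell^2$, with $f=0$. Let $\theta_j$ be a tent function of height $1$ on $[1-1/j,\,1-1/(j+1)]$. The path
$$H^n=H=-\sum_jj^{-1/2}\theta_je_j$$
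is continuous in $\ell^2$. The $j$th coordinate of $X^n_1$ tends to $j^{-1/2}$. Hence $|X^n_1|\to\infty$.

(b) *The second condition in (3.7).* Let $\mathbb H=\mathbb U$ be complex $\ell^2$, viewed as a real space. Take $(Ax)_j=\mathrm ijx_j$, $f=I$ and $H^n=0$. With $j=\lfloor n^{1/3}\rfloor$, put
$$Z^n_t=e_j\int_0^te^{-\mathrm ijs}\,ds .$$
Then $Z^n\to0$ uniformly and $|Z^n|_t=t$, so the first condition in (3.7) holds. On the $j$th coordinate, $A_n$ is multiplication by $\mu=\mathrm ij/(1+\mathrm ij/n)$, and $|\mu-\mathrm ij|\le j^2/n\to0$. Therefore
$$|X^n_t|=\Big|\int_0^te^{-(\mu-\mathrm ij)s}\,ds\Big|\to t,$$
whereas the limit equation has only the zero solution.

(c) *The decomposition in (F).* There is a continuous $F:\mathbb R\times\ell^2\to\ell^2$ such that $\dot x=F(t,x)$, $x_0=0$, has no local solution [26]. By truncation we may take $F$ bounded. Let $\mathbb H=\mathbb R\times\ell^2$, $\mathbb U=\mathbb R$, $A=0$, $f=(1,F)$, $H^n=0$ and $Z^n_t=\lfloor nt\rfloor/n$. Then (1.3) is the Euler scheme, but (1.1) has no weak solution.

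## Appendix: Tightness and convergence of stochastic integrals

**Remark A.1.** A sequence $\{X^n\}$ is $S$-tight exactly when the following two conditions hold for every $q$:

* for each $\varepsilon>0$, some compact set contains $\{X^n_t:t\le q\}$ with probability at least $1-\varepsilon$, for every $n$;
* for each $\eta>0$, the sequence $\{N_\eta(X^n,q)\}$ is bounded in probability.

Hence $J_1$-tight sequences are $S$-tight, and $S$-tightness is preserved by forming pairs and by applying continuous maps to the values. Both kinds of tightness are preserved under locally uniform approximation in probability, if the approximation is uniform in $n$.

We use three facts about processes in $\mathbb R^d$ from [14]; see also [17, Appendix]. The two conditions above characterize tightness in the $S$-topology. They are implied by (UT). Together with convergence of the finite-dimensional distributions on a dense set of times, they imply weak convergence in the $S$-topology.

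**Theorem A.2.** *Let $\{Z^n\}$ satisfy (UT\*), and let $\Theta^n$ be adapted processes in a separable Banach space such that $(\Theta^n,Z^n)\Rightarrow(\Theta,Z)$. Then $Z$ is a semimartingale in the usual filtration generated by $(\Theta,Z)$. For every continuous $g$ with values in $L(\mathbb U,\mathbb H)$,*
$$\Big(\Theta^n,Z^n,\int g(\Theta^n_-)\,dZ^n\Big)\Rightarrow\Big(\Theta,Z,\int g(\Theta_-)\,dZ\Big).$$

In finite dimensions this is due to Jakubowski, Mémin and Pagès [15]; see also [16]. A Hilbert space version is due to Jakubowski [13]. We include the reduction to the finite-dimensional case.

*Proof.* By (3.1) and Lemma 3.1, the variables $\int_0^q\langle\Phi,dZ^n\rangle$ are bounded in probability, uniformly in $n$ and in predictable $\Phi$ with $|\Phi|\le1$.

This bound passes to $Z$ for elementary $\Phi$ that depend continuously on finitely many past values of $(\Theta,Z)$, provided the times involved are not fixed discontinuities. By approximation it holds for all elementary $\Phi$ with $|\Phi|\le1$. By the Bichteler–Dellacherie theorem, each $\pi_jZ$ is a semimartingale. The bound then holds for $\pi_jZ$ and all predictable $\Phi$ with $|\Phi|\le1$, uniformly in $j$.

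Remove from $Z$ its jumps of norm greater than $1$, and call the result $Z'$. The identity
$$[\pi_jZ']=|\pi_jZ'|^2-2\int\langle\pi_jZ'_-,d\pi_jZ'\rangle$$
shows that the increasing limit $\lim_j[\pi_jZ']$ is finite. It has bounded jumps, so it is locally integrable. Hence the martingale parts of the special semimartingales $\pi_jZ'$ converge to a locally square integrable martingale $M$.

Put $V=Z'-M$. Each $\pi_jV$ is predictable and of finite variation, so $|\pi_jV|_q=\int_0^q\langle\Phi_j,d\pi_jV\rangle$ for some predictable $\Phi_j$ with $|\Phi_j|\le1$. These variables increase with $j$ and are bounded in probability. Thus $V$ has finite variation, and $Z$ is a semimartingale.

The triples in the statement are tight by Lemma 4.2(ii). As in Lemma 4.2(i), replacing $g$ by $P_jg\pi_j$ changes the integrals by an amount that tends to $0$ in probability as $j\to\infty$. This holds uniformly in $n$, and also for the limit. For $P_jg\pi_j$, apply the finite-dimensional theorem, carrying along any finite number of continuous linear functionals of $(\Theta^n,Z^n)$. Countably many such functionals separate points, so this identifies the limit. ∎
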